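\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\fmaj}{fmaj}

\title{Twisted mahonians on trees and parabolic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint distribution of inversions and major index when one of the two variables is a root of unity. An identity in skew-commuting variables explains Caselli's signed formula for parabolic quotients, and extends it to roots of unity of any order and to the duals of the groups $G(r,p,n)$. We compute the joint distribution on the labellings of every forest and deduce a signed hook length formula. Finally, we show that at roots of unity the Bj\"orner--Wachs formula extends from rooted trees to all tree posets.
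\end{abstract}

\section{Introduction}
For a set $U$ of permutations let
\[
M_U(t,q)\eqdef\sum_{\sigma\in U}t^{\inv(\sigma)}q^{\maj(\sigma)},
\]
and let $(q)_n\eqdef(1-q)\cdots(1-q^n)$. By a formula of Gessel and Simion (see \cite{Wa,AGR}), the signed mahonian $M_{S_n}(-1,q)$ is a product of $q$-integers. For the whole symmetric group, the values at other roots of unity are also understood, through the work of Gordon \cite{Go} and of Barcelo, Reiner and Stanton \cite{BRS}.

Caselli \cite{Ca} considered the parabolic quotient $\mathscr S_{n,k}\subseteq S_n$ of permutations in which the $k$ largest letters appear in increasing order. He proved by a long recursive computation that its signed mahonian is again a product, and asked for an algebraic explanation. Two further problems of his, on a second quotient and on wreath products, were taken up in \cite{EFHLS} and \cite{EFL}.

Our first result gives the explanation, and shows that the value $-1$ plays no special role. If $\zeta$ is a primitive $d$-th root of unity, then $d$ consecutive unconstrained letters can be removed from any set of permutations, at the cost of an explicit factor (Theorem \ref{delete}). In particular,
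\begin{equation}\label{quot}
M_{\mathscr S_{n,k}}(\zeta,q)=
\begin{cases}
\dfrac{(q)_n}{(q)_k\,(1-q^d)^m}&\text{if }n-k=dm,\\[3mm]
\dfrac{(q)_n\,[k+1]_{\zeta q}}{(q)_{k+1}\,(1-q^d)^m}&\text{if }n-k=dm+1.
\end{cases}
\end{equation}
For $d=2$ this is Caselli's theorem. The same argument applies to the flag-major index on $G(r,p,n)^*$, and determines the signed distribution for all $r,p,n,k$ (Theorem \ref{complex}).

The second theme of \cite{Ca} is the signed distribution on the labellings of a special family of trees, the rakes. We give an integral formula for the full joint distribution on the labellings of any forest (Theorem \ref{integral}). If adjacent vertices always have hook lengths of opposite parity, it yields the signed hook length formula
\begin{equation}\label{signedhook}
\sum_{w\in\mathscr W(F)}(-1)^{\inv(w)}q^{\maj(w)}
=n!\prod_{x\in F}\frac{[h_x]_{(-1)^{h_x-1}q}}{h_x}.
\end{equation}
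These are exactly the forests all of whose subtrees $F_x$ satisfy \eqref{signedhook}. The integral formula also shows that descent polynomials of forests need not be log-concave, a question left open by Grady and Poznanovi\'c \cite{GP}.

When the Hasse diagram of a poset is a tree that is not rooted, there is in general no hook length formula for its linear extensions; see \cite{GGMM} for determinantal formulas in special cases. We show that a product formula reappears when $q$ is a primitive $n$-th root of unity, and we evaluate the distribution at all $n$-th roots of unity (Theorem \ref{alltrees}).

These results fall short of a closed formula for every parabolic quotient and every root of unity. Such a formula cannot be a product of $q$-integers. For instance, the quotient of $S_4$ by $S_2\times S_2$ has signed mahonian $(1+q^2)(1+q-q^2)$.

\section{Notation and preliminaries}
We let $[n]\eqdef\{1,\ldots,n\}$ and $[n]_q\eqdef1+q+\cdots+q^{n-1}$. Permutations are written as words, and $\des(\sigma)$ is the number of descents of $\sigma$.

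For $f\in\mathbb N^n$ let $|f|\eqdef f_1+\cdots+f_n$ and
\[
\inv(f)\eqdef|\{(i,j):\,i<j\text{ and }f_i<f_j\}|.
\]
Let $\sigma_f\in S_n$ list the indices $i$ by decreasing values of $f_i$, with ties listed in increasing order. For $i<j$, the letter $j$ precedes $i$ in $\sigma_f$ if and only if $f_i<f_j$. Hence $\inv(\sigma_f)=\inv(f)$. We use two basic identities on $P$-partitions \cite{St}: for $\sigma\in S_n$,
\begin{equation}\label{ppart}
\sum_{f:\,\sigma_f=\sigma}q^{|f|}=\frac{q^{\maj(\sigma)}}{(q)_n},
\qquad
\sum_{N\ge0}z^N\!\!\sum_{\substack{f\in\{0,\ldots,N\}^n\\ \sigma_f=\sigma}}\!\!q^{|f|}
=\frac{z^{\des(\sigma)}q^{\maj(\sigma)}}{\prod_{i=0}^n(1-zq^i)}.
\end{equation}

A \emph{labelling} of a poset $P$ with $n$ elements is a bijection $w:P\to[n]$, and $\mathscr W(P)$ is the set of labellings. We denote by $\mathscr L(w)\subseteq S_n$ the set of words obtained by reading the labels along the linear extensions of $P$, and we let
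\[
L_{P,w}(q)\eqdef\sum_{\sigma\in\mathscr L(w)}q^{\maj(\sigma)}.
\]
A subposet inherits a labelling by standardization. By \eqref{ppart}, $L_{P,w}(q)/(q)_n$ is the generating function of the $(P,w)$-partitions. So if $P$ is the disjoint union of $P'$ and $P''$, of sizes $a$ and $b$, then
\begin{equation}\label{union}
L_{P,w}(q)=\frac{(q)_{a+b}}{(q)_a(q)_b}\,L_{P',w}(q)\,L_{P'',w}(q).
\end{equation}

A \emph{forest} is a poset $F$ in which each element is covered by at most one element. Its maximal elements are its \emph{roots}, and the elements covered by $x$ are the \emph{children} of $x$. We let $F_x\eqdef\{y:\,y\le x\}$ and $h_x\eqdef|F_x|$. For $w\in\mathscr W(F)$, we let $\inv(w)$ be the number of pairs $x<y$ with $w(x)>w(y)$. We let $\Des(w)$ be the set of vertices whose label exceeds that of their parent, and $\maj(w)\eqdef\sum_{x\in\Des(w)}h_x$. Bj\"orner and Wachs \cite{BW} proved that
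\begin{equation}\label{bw}
L_{F,w}(q)=q^{\maj(w)}\frac{(q)_n}{\prod_{x\in F}(1-q^{h_x})}.
\end{equation}

\section{Twisted mahonians in parabolic quotients of symmetric groups}
Fix a primitive $d$-th root of unity $\zeta$. Let $\mathcal R$ be the complex algebra generated by $x_0,x_1,\ldots$ with the relations
\[
x_ax_b=\zeta\,x_bx_a\qquad(a<b).
\]
Variables of this kind underlie the quantum quasisymmetric functions of Thibon and Ung \cite{TU} and, for $\zeta=-1$, the odd symmetric functions of Ellis and Khovanov \cite{EK}. The monomials with weakly decreasing indices form a basis of $\mathcal R$. Let $\pi:\mathcal R\to\mathbb C[q]$ be the linear map sending such a monomial $x_{a_1}\cdots x_{a_n}$ to $q^{a_1+\cdots+a_n}$. Sorting the factors gives
\begin{equation}\label{pi}
\pi(x_{f_1}\cdots x_{f_n})=\zeta^{\inv(f)}q^{|f|}\qquad\text{for all }f\in\mathbb N^n.
\end{equation}
The map $\pi$ is not multiplicative, but it behaves as if it were on one element.

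\begin{lem}\label{frob}
For all $u,v\in\mathcal R$ and $N\ge0$ we have
\[
\pi\big(u\,(x_0+\cdots+x_N)^d\,v\big)=[N+1]_{q^d}\,\pi(uv).
\]
\end{lem}
\begin{proof}
The coefficient of $x_N^{m_N}\cdots x_0^{m_0}$ in $(x_0+\cdots+x_N)^d$ is the value at $t=\zeta$ of the multinomial coefficient $(t)_d/\prod_a(t)_{m_a}$. This value is zero unless some $m_a$ equals $d$. Therefore
\[
(x_0+\cdots+x_N)^d=x_0^d+\cdots+x_N^d.
\]
Each $x_a^d$ is central, so multiplication by $x_a^d$ sends basis monomials to basis monomials. Hence $\pi(ux_a^dv)=q^{da}\pi(uv)$, and we sum over $a$.
\end{proof}

For $U\subseteq S_n$ let
\[
\Omega_U(N)\eqdef\sum_{\substack{f\in\{0,\ldots,N\}^n\\ \sigma_f\in U}}\zeta^{\inv(f)}q^{|f|}.
\]

\begin{thm}\label{delete}
Let $U\subseteq S_n$ be any subset and let $0\le a\le n$. Let $U^+\subseteq S_{n+d}$ consist of the permutations that give an element of $U$ when the letters $a+1,\ldots,a+d$ are deleted and the others are standardized. Then $\Omega_{U^+}(N)=[N+1]_{q^d}\,\Omega_U(N)$ for all $N$, and
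\[
M_{U^+}(\zeta,q)=\frac{(1-q^{n+1})\cdots(1-q^{n+d})}{1-q^d}\,M_U(\zeta,q).
\]
\end{thm}
\begin{proof}
For $f\in\mathbb N^{n+d}$, let $f'$ be obtained by deleting $f_{a+1},\ldots,f_{a+d}$. Then $\sigma_f\in U^+$ if and only if $\sigma_{f'}\in U$. Fix $f'$ and let the deleted entries range over $\{0,\ldots,N\}$. The monomials $x_{f_1}\cdots x_{f_{n+d}}$ then add up to
\[
x_{f'_1}\cdots x_{f'_a}\,(x_0+\cdots+x_N)^d\,x_{f'_{a+1}}\cdots x_{f'_n}.
\]
The first claim follows from \eqref{pi} and Lemma \ref{frob}. As $N\to\infty$, the polynomial $\Omega_U(N)$ tends coefficientwise to $M_U(\zeta,q)/(q)_n$ by \eqref{ppart}, and similarly for $U^+$. This gives the second claim.
\end{proof}

A parabolic quotient of $S_n$ is specified by a composition of $n$. The theorem says that every run of parts equal to $1$ can be reduced modulo $d$.

\begin{cor}\label{cormain}
If $n-k=dm+s$ with $m,s\ge0$, then
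\[
M_{\mathscr S_{n,k}}(\zeta,q)=\frac{(q)_n}{(q)_{k+s}(1-q^d)^m}\,M_{\mathscr S_{k+s,k}}(\zeta,q).
\]
In particular \eqref{quot} holds. For $s=0$ we also have
\[
\frac{\sum_{\sigma\in\mathscr S_{n,k}}\zeta^{\inv(\sigma)}z^{\des(\sigma)}q^{\maj(\sigma)}}{\prod_{i=0}^n(1-zq^i)}
=\sum_{N\ge0}\frac{(q)_{N+k}}{(q)_N(q)_k}\,[N+1]_{q^d}^{\,m}\,z^N.
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{delete} $m$ times with $a=0$. The set $\mathscr S_{k,k}$ contains only the identity. The elements of $\mathscr S_{k+1,k}$ are obtained by inserting the letter $1$ after the first $i$ letters of $2\,3\cdots(k+1)$, for $0\le i\le k$. Such a word has $\inv=\maj=i$, so $M_{\mathscr S_{k+1,k}}(t,q)=[k+1]_{tq}$. The last formula follows from \eqref{ppart}, since $\Omega_{\mathscr S_{k,k}}(N)$ enumerates the partitions in a $k\times N$ box.
\end{proof}

The first line of \eqref{quot} is also a character value. Let $S_k$ permute the last $k$ variables, and let $c$ be a product of $m$ disjoint $d$-cycles on the others. The graded trace of $c$ on the $S_k$-invariant polynomials is $1/((q)_k(1-q^d)^m)$. Multiplying by $(q)_n$, we see that $M_{\mathscr S_{n,k}}(\zeta,q)$ is the graded trace of $c$ on the $S_k$-invariants of the coinvariant algebra.

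\section{Signed mahonian distributions on the labellings of forests}
Let $F$ be a forest with $n$ vertices. We attach a variable $q_x$ to each vertex and let
\[
A_F\eqdef\sum_{w\in\mathscr W(F)}t^{\inv(w)}\prod_{x\in\Des(w)}q_x.
\]
The major index is recorded by the specialization $q_x=q^{h_x}$. Starting from the leaves, we define homogeneous polynomials $g_x(X,Y)$ and $B_x(X,Y)$, of degrees $h_x-1$ and $h_x$, by
\begin{align}
g_x(X,Y)&\eqdef\prod_{c\text{ child of }x}B_c(X,tY),\label{g}\\
B_x(1-y,y)&\eqdef q_x\int_0^yg_x(1-s,s)\,ds+\int_y^1g_x(1-s,s)\,ds.\label{B}
\end{align}

\begin{thm}\label{integral}
For every forest $F$,
\[
A_F=n!\prod_{x\text{ root}}\int_0^1g_x(1-s,s)\,ds.
\]
\end{thm}
\begin{proof}
Let $x\in F$ and $h=h_x$. Let $h!\,a_j^x$ be the contribution to $A_{F_x}$ of the labellings with $w(x)=h-j$, and set
\[
b_k^x\eqdef q_x\sum_{j<k}a_j^x+\sum_{j\ge k}a_j^x.
\]
We prove by induction on $h$ that
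\[
g_x=\sum_{j=0}^{h-1}h\binom{h-1}{j}a_j^xX^{h-1-j}Y^j,
\qquad
B_x=\sum_{k=0}^h\binom hk b_k^xX^{h-k}Y^k.
\]

Suppose that $w(x)=h-j$, so that $x$ takes part in $j$ inversions. For each child $c$, let $k_c$ be the number of labels in $F_c$ that exceed $w(x)$. Given the numbers $k_c$, the labels can be distributed among the subtrees in
\[
\frac{j!\,(h-1-j)!}{\prod_ck_c!\,(h_c-k_c)!}
\]
ways. The child $c$ is a descent exactly when it carries one of the $k_c$ largest labels of $F_c$. Thus the labellings of $F_c$ contribute $h_c!\,b^c_{k_c}$, and
\[
h!\,a_j^x=t^j\,j!\,(h-1-j)!\sum_{\sum k_c=j}\ \prod_c\binom{h_c}{k_c}b^c_{k_c}.
\]
By \eqref{g} and the induction hypothesis, this is the formula for $g_x$. The formula for $B_x$ follows from \eqref{B} and the incomplete beta integral
\[
\int_0^yh\binom{h-1}{j}(1-s)^{h-1-j}s^j\,ds=\sum_{k>j}\binom hk(1-y)^{h-k}y^k.
\]
Taking $y=1$ in this integral gives $\int_0^1g_x(1-s,s)\,ds=A_{F_x}/h!$. We conclude by distributing the $n$ labels among the trees of $F$.
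\end{proof}

We call $F$ \emph{alternating} if $h_x$ and $h_c$ have opposite parity whenever $c$ is a child of $x$. Chains are alternating, and so are rakes with an odd number of teeth. Any alternating trees of even size can be joined under a new root, and so can an odd number of alternating trees of odd size.

\begin{thm}\label{alt}
Every alternating forest satisfies \eqref{signedhook}. Conversely, if \eqref{signedhook} holds for $F_x$ for all $x\in F$, then $F$ is alternating.
\end{thm}
\begin{proof}
Set $t=-1$, $q_x=q^{h_x}$ and $\delta_x\eqdef(-1)^{h_x-1}$. Let
\[
C_x\eqdef\prod_{v\le x}\frac{[h_v]_{\delta_vq}}{h_v},\qquad C'_x\eqdef\prod_{c\text{ child of }x}C_c.
\]
We claim that $B_x=C_x(X+\delta_xqY)^{h_x}$ if $F_x$ is alternating. Write $h=h_x$ and $\delta=\delta_x$. Every child $c$ has $\delta_c=-\delta$, so by induction $g_x=C'_x(X+\delta qY)^{h-1}$. Let $\ell=1-y+\delta qy$. Since $\delta^h=1$, Equation \eqref{B} gives
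\[
B_x(1-y,y)=C'_x\,\frac{q^h(1-\ell^h)+(\ell^h-q^h)}{h(1-\delta q)}=C_x\,\ell^h,
\]
as claimed. Setting $y=0$ we obtain $\int_0^1g_x(1-s,s)\,ds=C_x$, and \eqref{signedhook} follows from Theorem \ref{integral}.

For the converse, suppose that $F$ is not alternating, and take $x$ minimal such that $F_x$ is not alternating. Let $h=h_x\ge2$. Let $E$ and $O$ be the sums of the even and of the odd hook lengths of the children of $x$, so that $E+O=h-1$. The claim applies to these children, so $g_x=C'_x(X+qY)^E(X-qY)^O$ and
\[
\int_0^1g_x(1-s,s)\,ds=\frac{C'_x}{h}\Big(1+\frac{E-O}{h-1}\,q+\cdots\Big).
\]
If \eqref{signedhook} holds for $F_x$, then $E-O=\delta_x(h-1)$. So either $h$ is odd and $O=0$, or $h$ is even and $E=0$. In both cases $F_x$ is alternating, a contradiction.
\end{proof}

Grady and Poznanovi\'c \cite{GP} proved that the descent polynomial of a forest is unimodal, and found it log-concave in all the cases that they tested.

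\begin{cor}
There is a tree $F$ with $15$ vertices for which the coefficients of $\sum_{w\in\mathscr W(F)}z^{|\Des(w)|}$ are not log-concave.
\end{cor}
\begin{proof}
Let the root have two children, each covering six leaves. Set $t=1$, $q_x=z$ and $\ell=1-y+zy$. Then $B_x(1-y,y)$ equals $\ell$ at a leaf, and $(\ell^7+z[6]_z)/7$ at a child of the root. Since $\int_0^1\ell^j\,dy=[j+1]_z/(j+1)$, we find
\[
A_F=\frac{15!}{49}\Big(\frac{[15]_z}{15}+\frac{z[6]_z[8]_z}{4}+z^2[6]_z^2\Big)
=\frac{15!}{49\cdot60}\,(4+19z+94z^2+\cdots),
\]
and $19^2<4\cdot94$.
\end{proof}

\section{The major index at roots of unity on arbitrary trees}
Let $T$ be a poset with $n$ elements whose Hasse diagram is a tree, and let $w\in\mathscr W(T)$. For a cover relation $e=(x<y)$, let $h_e$ be the number of vertices on the side of $x$ when $e$ is removed. Let $\maj(w)$ be the sum of the $h_e$ over the edges with $w(x)>w(y)$. If $T$ has a greatest element, these definitions agree with the earlier ones.

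Let $d$ divide $n$. Removing the edges with $d\mid h_e$ leaves subtrees whose sizes are multiples of $d$. We say that $T$ is \emph{$d$-tileable} if they all have size $d$. These subtrees then form the only partition of $T$ into connected blocks of size $d$. Indeed, in any such partition an edge joins two blocks if and only if $d\mid h_e$. Contracting the blocks gives a tree poset, and we let $e_d(T)$ be its number of linear extensions.

\begin{thm}\label{alltrees}
Let $d\mid n$ and let $\zeta$ be a primitive $d$-th root of unity. If $T$ is $d$-tileable, then
\[
L_{T,w}(\zeta)=\frac{e_d(T)\,d^{\,n/d}\,\zeta^{\maj(w)}}{\prod_{e:\,d\nmid h_e}(1-\zeta^{h_e})}.
\]
Otherwise $L_{T,w}(\zeta)=0$. In particular, for $d=n$,
\begin{equation}\label{cyc}
L_{T,w}(\zeta)=\frac{n\,\zeta^{\maj(w)}}{\prod_e(1-\zeta^{h_e})}.
\end{equation}
\end{thm}
\begin{proof}
Suppose first that $d=n$. If $T$ has a greatest element, then \eqref{cyc} follows from \eqref{bw}, because $(\zeta)_{n-1}=n$. Any two orientations of a tree differ by a sequence of edge reversals. So it is enough to show that reversing one edge $e$ changes the sign of both sides of \eqref{cyc}.

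Let $T'$ be the tree with $e$ reversed. The linear extensions of $T$ and of $T'$ partition those of the disconnected poset obtained by deleting $e$. By \eqref{union}, the polynomial of that poset vanishes at $\zeta$. Hence $L_{T',w}(\zeta)=-L_{T,w}(\zeta)$. On the right-hand side, $h_e$ becomes $n-h_e$, and $e$ is a descent in exactly one of the two trees. The contributions of the other edges are unchanged. The sign changes because
\[
\frac{\zeta^{n-h}}{1-\zeta^{n-h}}=-\frac1{1-\zeta^h}.
\]

Now let $d$ be any divisor of $n$, and cut each linear extension into consecutive blocks of length $d$. A descent between two blocks contributes $1$ to $\zeta^{\maj}$, and the positions inside a block matter only modulo $d$. Therefore
\[
L_{T,w}(\zeta)=\sum_{(B_1,\ldots,B_{n/d})}\ \prod_iL_{B_i,w}(\zeta),
\]
where the sum is over the ordered partitions into blocks of size $d$ whose initial unions are order ideals. Each block is convex, so its Hasse diagram is the subgraph induced from that of $T$. By \eqref{union}, a term vanishes unless all its blocks are connected.

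Thus the sum is zero unless $T$ is $d$-tileable. In that case there are $e_d(T)$ nonzero terms, and they are all equal. We apply \eqref{cyc} to each block. The size of one side of an edge within its block is congruent to $h_e$ modulo $d$, and the edges between blocks contribute multiples of $d$ to $\maj(w)$. The formula follows.
\end{proof}

The vanishing on disconnected posets reflects Klyachko's theorem \cite{Kl} that the major index at a primitive $n$-th root of unity defines a Lie element; see \cite{MR} for a treatment by $P$-partitions. For $d=2$, the decomposition into blocks is the one used by Stanley \cite{St2} for maj-balanced posets.

\begin{cor}
Let $d\mid n$. The $d$-th cyclotomic polynomial divides $L_{T,w}(q)$ if and only if $T$ is not $d$-tileable. This condition depends neither on the labelling nor on the orientation of the tree.
\end{cor}

\section{Twisted mahonians on parabolic quotients in complex reflection groups}
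Let $p\mid r$. As in \cite{Ca}, let $G^*=G(r,p,n)^*$ be the quotient of $\mathbb Z_r\wr S_n$ by its scalar subgroup of order $p$. An element $g$ has an underlying permutation $|g|$ and an associated partition $\lambda(g)$, and $\fmaj(g)=|\lambda(g)|$ (see \cite[\S2]{Ca}).

For $1\le k<n$, let $C_k$ consist of the elements having a representative whose first $k$ entries are increasing and of color $0$. Let $\mathcal A$ be the set of $f\in\mathbb N^n$ such that $f_1\ge\cdots\ge f_k$, and $f_1,\ldots,f_k$ are all congruent modulo $r$ to the same multiple of $r/p$. We use the following form of \cite[Lemma 5.1 and Proposition 5.4]{Ca}. Each $f\in\mathcal A$ has a unique expression
\begin{equation}\label{comp}
f_i=\lambda_{\sigma(i)}(g^{-1})+r\mu_{\sigma(i)}+hr/p,\qquad\sigma=|g|,
\end{equation}
where $g\in C_k$, $\mu$ is a partition with at most $n$ parts, and $0\le h<p$. All such triples occur. We let
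\[
D(q)\eqdef(q^r)_{n-1}(1-q^{rn/p}),\qquad\text{where }(q^r)_j\eqdef\prod_{i=1}^j(1-q^{ri}).
\]

\begin{thm}\label{complex}
Let $\zeta$ be a primitive $d$-th root of unity, and let $n-k=dm+s$ with $s\in\{0,1\}$. Then
\[
\sum_{g\in C_k}\zeta^{\inv(|g|)}q^{\fmaj(g^{-1})}=\frac{D(q)}{(1-q^d)^m}\,H_s,
\]
where $H_0=[p]_{q^{kr/p}}/(q^r)_k$ and
\[
H_1=\frac1{1-q}\Big(H_0+q(\zeta-1)\frac{[p]_{q^{(k+1)r/p}}}{(q^r)_{k+1}}\sum_{i=1}^k\zeta^{k-i}(1-q^{ri})\Big).
\]
For $\zeta=-1$ this covers all $k$ and $n$.
\end{thm}
\begin{proof}
We first show that $\inv(f)=\inv(|g|)$ in \eqref{comp}. The entry $f_i$ is a weakly decreasing function of $\sigma(i)$, so $f_i>f_j$ implies $\sigma(i)<\sigma(j)$. If $f_i=f_j$, then $\lambda(g^{-1})$ is constant between the positions $\sigma(i)$ and $\sigma(j)$. By the definition of $\lambda$, the element $g^{-1}$ has neither a change of color nor a descent between these positions. So in this case $\sigma(i)<\sigma(j)$ if and only if $i<j$. The equality follows.

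Let $H_{n-k}\eqdef\sum_{f\in\mathcal A}\zeta^{\inv(f)}q^{|f|}$. Summing over $\mu$ and $h$ in \eqref{comp}, we see that the left-hand side of the theorem equals $D(q)H_{n-k}$. The last $n-k$ entries of $f$ are unconstrained, so Lemma \ref{frob} gives $H_{j+d}=H_j/(1-q^d)$. It remains to compute $H_0$ and $H_1$.

The first $k$ entries of $f$ have the form $f_i=hr/p+r\nu_i$, where $\nu$ is a partition with at most $k$ parts. This gives $H_0$. Summing over the same vectors, for $1\le i\le k$,
\[
E_i\eqdef\sum q^{f_1+\cdots+f_k+f_i}=[p]_{q^{(k+1)r/p}}\,\frac{1-q^{ri}}{(q^r)_{k+1}}.
\]
An additional entry $v$ creates one inversion for each $i$ with $f_i<v$. As $v$ passes $f_i$, the weight $\zeta^{\inv}$ changes from $\zeta^{k-i}$ to $\zeta^{k-i+1}$. Therefore
\[
\sum_{v\ge0}\zeta^{|\{i:\,f_i<v\}|}q^v=\frac1{1-q}\Big(1+(\zeta-1)\sum_{i=1}^k\zeta^{k-i}q^{f_i+1}\Big).
\]
Hence $(1-q)H_1=H_0+q(\zeta-1)\sum_i\zeta^{k-i}E_i$, which is the stated formula.
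\end{proof}

We end with two questions that we have not been able to settle.

\begin{prob}
Determine all the forests that satisfy \eqref{signedhook}. By \cite{Ca}, rakes with an even number of vertices and an even number of teeth do so, although they are not alternating.
\end{prob}

\begin{prob}
Theorem \ref{alltrees} extracts information on the numbers $h_e$ from the descents of the linear extensions of $T$. For natural labellings, does the full distribution of descent sets determine $T$? This was asked by Hasebe and Tsujie \cite{HT} and conjectured in \cite{ADM}.
\end{prob}

\end{document}
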